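\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\begin{document}

\noindent{\Large\textbf{Complete varieties with few orbits have bounded rank and complexity}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

All varieties and groups in this paper are defined over $\C$. Let a connected reductive group $G$ act on a complete variety $X$, and let $\Omega=G/H$ be an orbit. The two basic invariants of $\Omega$ are read off from a Borel subgroup $B$. The \emph{complexity} is the codimension of a general $B$-orbit, and the \emph{rank} is the rank of the lattice of weights of rational $B$-eigenfunctions. Both vanish if $\Omega$ is closed.

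The case where $X$ has two orbits is well understood. After work of \textsc{Ahiezer}~\cite{A1}, \textsc{Huckleberry} and \textsc{Snow}~\cite{HS}, \textsc{Brion}~\cite{Br} and \textsc{Feldm\"uller}~\cite{Fe}, these varieties were classified by \textsc{Cupit-Foutou}~\cite{CF} and, independently, by \textsc{Smirnov}~\cite{Sm}. The classification confirms a conjecture of \textsc{Luna}: two-orbit varieties are spherical, \emph{i.e.} of complexity zero. It also shows that their rank is at most $2$, however large $G$ may be.

Sphericity is lost as soon as there are three orbits, as the space of binary cubics $\mathbb P(S^3\C^2)$ shows. The known general links between orbits and complexity require more than a count. \textsc{Ahiezer}~\cite{A2} proved that $G/H$ is spherical if \emph{all} its embeddings have finitely many orbits, and \textsc{Luna}~\cite{Lu} proved it if $G/H$ has a wonderful completion. It is therefore natural to ask whether the two-orbit theorem is an isolated fact, or whether the number of orbits in one completion always controls rank and complexity. As far as we know, no bound independent of $G$ was available even for three orbits.

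The aim of this paper is to prove such a bound for every number of orbits: \emph{in a complete $G$-variety with $n$ orbits, every orbit has rank $O(n^2)$ and complexity $O(n^3)$, with absolute constants.} Only the length of chains of orbit closures matters, so the result also applies when there are infinitely many orbits. For reductive stabilizers we obtain the optimal order of growth in terms of this length. We also show that, up to parabolic induction, $H$ contains the derived subgroup of a Levi subgroup of bounded corank. This is what remains, for $n$ orbits, of the fact that the tables of~\cite{CF} consist of a few series and some examples of small rank. Completeness is essential: the affine variety $G/T$, for $T$ a maximal torus, is a single orbit of arbitrarily large complexity.

The proof has two steps. We first show that $H$ contains a maximal unipotent subgroup of a Levi subgroup of bounded corank (section~\ref{unipotent}). This does not yet bound the rank, but it allows us to compute the rank, up to a bounded error, from two chains of $H$-submodules in the natural modules of the classical factors (section~\ref{rank}). From these chains we then construct a closed $B$-stable subvariety of $\Omega$ which has almost the full rank and carries a non-constant regular function. A pole of this function lies in a boundary orbit of almost the same rank, and we conclude by induction (section~\ref{boundary}). No classification of spherical or two-orbit varieties is used.

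\section{Notation and main results}\label{results}

Lie algebras are denoted by the corresponding gothic letters. We write $\rk K$ for the dimension of a maximal torus of an algebraic group $K$, $P^u$ for the unipotent radical of a parabolic subgroup $P$, and $\B$ for the variety of Borel subgroups of $G$. The \emph{corank} of a Levi subgroup $L$ of $G$ is the difference of the semisimple ranks of $G$ and $L$.

For an irreducible $B$-variety $Y$, let $c(Y)$ be the transcendence degree of $\C(Y)^B$, and let $r(Y)$ be the rank of the group of weights of $B$-eigenvectors in $\C(Y)$. Throughout, $X$ is a complete $G$-variety, $x\in X$, $\Omega=G\cdot x$ and $H=G_x$.

\begin{definition}
The \emph{depth} of $\Omega$ in $X$ is the largest integer $d$ for which there are $G$-orbits $\Omega_0,\dots,\Omega_d=\Omega$ in $X$ with $\Omega_{i-1}\subset\overline{\Omega_i}\setminus\Omega_i$ for $1\le i\le d$.
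\end{definition}

In the three theorems below, $\Omega$ has depth at most $d$.

\begin{theorem}\label{main}
We have
$$r(\Omega)\le114\,d^2\qquad\mbox{and}\qquad c(\Omega)\le210\,d\cdot r(\Omega).$$
If $H$ is reductive, then $r(\Omega)\le127\,d$.
\end{theorem}

We shall use the following theorem of \textsc{Vinberg}~\cite{Vi} and \textsc{Knop}~\cite[Theorem~2.2]{K2}: if $Y$ is a closed irreducible $B$-stable subvariety of an irreducible $G$-variety $Z$, then
\begin{equation}\label{VK}
c(Y)\le c(Z)\qquad\mbox{and}\qquad r(Y)\le r(Z).
\end{equation}

\begin{corollary}
If $X$ has at most $n$ orbits, then each orbit $\Omega$ has rank at most $114(n-1)^2$ and complexity at most $24000(n-1)^3$. The latter number also bounds the number of parameters of any family of $B$-orbits, or of $G$-orbits, in any $G$-variety having a dense orbit isomorphic to $\Omega$.
\end{corollary}

\begin{proof}
The depth is at most $n-1$. The last assertion follows from (\ref{VK}).
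\end{proof}

\begin{theorem}\label{unip}
The group $H$ contains a maximal unipotent subgroup of a Levi subgroup of $G$ of corank at most $112\,d$.
\end{theorem}

\begin{theorem}\label{cusp}
Suppose that $H$ is connected. There is a parabolic subgroup $P$ with $P^u\subset H\subset P$ such that $H/P^u$ contains the derived subgroup of a Levi subgroup of $P/P^u$ of corank at most $114\,d^2+112\,d$.
\end{theorem}

\begin{example}
The open orbit of $SL_2^d$ in $(\mathbb P^1\times\mathbb P^1)^d$ has depth $d$ and rank $d$, and its stabilizer is a torus.

Let $Sp_{4k}$ act on the pairs of isotropic $k$-planes. An orbit is determined by the dimension of the intersection of the two planes and the rank of the pairing between them. So there are finitely many orbits, and the depth is at most $2k$. The open orbit has the reductive stabilizer $GL_k\times Sp_{2k}$. Its dimension is $5k^2+k$ while $\dim B=4k^2+2k$, so its complexity is at least $k^2-k$.

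Thus the order of growth in $d$ is optimal in Theorem~\ref{unip}, and also in Theorem~\ref{main} when $H$ is reductive.
\end{example}

\begin{remark}
Our constants are not sharp, and we do not recover the exact two-orbit theorem. For non-reductive $H$ we do not know whether the exponents are optimal. Products of two-orbit varieties of rank $2$ have $r=2d$, and we know no example with $r>2d$.
\end{remark}

\section{General properties}\label{general}

The normalization of $\overline\Omega$ in the function field of $G/H^\circ$ is a complete $G$-variety, finite over $\overline\Omega$. Passing to it does not increase the depth and preserves rank and complexity. So, whenever we prove a statement about $\Omega$, we may and do assume that \emph{$H$ is connected, $X$ is normal and $\Omega$ is dense}.

A $B$-orbit $B\cdot z$ has rank $\rk G-\rk B_z$. Restricting eigenfunctions to a general $B$-orbit and using (\ref{VK}), we get
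\begin{equation}\label{rk}
r(G/H)=\rk G-\min_{B'\in\B}\rk(H\cap B').
\end{equation}
Let $P$ be a parabolic subgroup, $M=P/P^u$, and let $\bar H$ be the image of $H\cap P$ in $M$. Pulling back eigenfunctions along $P\cdot x\to M/\bar H$ gives
\begin{equation}\label{rkP}
r(P\cdot x)\ge r(M/\bar H)=\rk G-\min_{B'\subset P}\rk(H\cap B'),
\end{equation}
where the first rank refers to a Borel subgroup contained in $P$.

Part (i) of the next lemma rests on the description of torus fixed points which is also the starting point of~\cite[\S3]{CF}.

\begin{lemma}\label{sub}
In each of the following cases, the depth of $L\cdot x$ in the $L$-variety $X$ is at most the depth of $G\cdot x$:

{\rm(i)} $L$ is the centralizer of a torus $S\subset H$; in this case we also have $r(L\cdot x)\le r(G\cdot x)$;

{\rm(ii)} $L$ is a connected normal subgroup of $G$;

{\rm(iii)} $X$ is normal and $L$ is a Levi subgroup of a parabolic subgroup $P$ with $P^u\subset H$.
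\end{lemma}

\begin{proof}
Let $z\in\overline{L\cdot x}$ and $z'\in\overline{L\cdot z}\setminus L\cdot z$. It suffices to show that $z'\notin G\cdot z$.

(i) A comparison of tangent spaces shows that the $L$-orbits in $(G\cdot z)^S$ are open, hence closed, in this set. This proves the claim. If $B'$ is a Borel subgroup containing $S$, then a maximal torus of $H\cap B'$ containing $S$ lies in $L$. Every Borel subgroup of $L$ is of the form $B'\cap L$, so the inequality of ranks follows from (\ref{rk}).

(ii) All $L$-orbits in $G\cdot z$ have the same dimension.

(iii) Let $Q$ be the unipotent radical of the parabolic subgroup opposite to $P$. By~\cite{Su}, every orbit has a $G$-stable neighbourhood which embeds equivariantly in some $\mathbb P(V)$. Since $V=V^{P^u}\oplus\mathfrak qV$, every point $y$ fixed by $P^u$ satisfies $\dim G\cdot y=\dim L\cdot y+\dim Q\cdot y$. From $z$ to $z'$ the first term drops and the second does not increase.
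\end{proof}

For two orbits, the following inequality is proved in~\cite[\S3]{CF}. We adapt that argument.

\begin{proposition}\label{corank}
If $\Omega$ has depth at most $d$, then $\rk G-\rk H\le d$.
\end{proposition}

\begin{proof}
If $\Omega=X$, then $H$ is parabolic. Otherwise, let $z$ be a smooth point of $Z=X\setminus\Omega$ and let $S$ be a maximal torus of $G_z$. By~\cite{Su}, $z$ has an $S$-stable affine neighbourhood. On it, choose $S$-eigenfunctions vanishing at $z$ which restrict to local coordinates of $Z$ at $z$. Their zero set has a component $\Sigma\ni z$ of positive dimension, and $z$ is isolated in $\Sigma\cap Z$. Cutting $\Sigma$ by further eigenfunctions vanishing at $z$, we obtain an $S$-stable curve through $z$. This curve meets $\Omega$, and a subtorus of $S$ of codimension at most $1$ fixes it pointwise. Hence $\rk H\ge\rk G_z-1$, and we conclude by induction on $d$.
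\end{proof}

The next lemma is our tool for finding large boundary orbits.

\begin{lemma}\label{pole}
Let $Y$ be a closed irreducible $B$-stable subvariety of $\Omega$ which carries a non-constant regular function. Then $\overline\Omega\setminus\Omega$ contains an orbit of rank at least $r(Y)-1$.
\end{lemma}

\begin{proof}
On the normalization of the closure of $Y$ in $X$, the function has a pole along some prime divisor $D$. This divisor is a component of the preimage of $X\setminus\Omega$, so it is $B$-stable. The weights of the eigenfunctions of order zero along $D$ form a lattice of rank at least $r(Y)-1$. Hence a general $B$-orbit in $D$ has rank at least $r(Y)-1$, and so has its image $B\cdot z$ in $X\setminus\Omega$. By (\ref{VK}), $r(G\cdot z)\ge r(Y)-1$.
\end{proof}

\begin{proposition}\label{A1}
Suppose that $G$ is semisimple of type $A_1\times\dots\times A_1$. If $\Omega$ has depth at most $d$, then $r(\Omega)\le3d$.
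\end{proposition}

\begin{proof}
Choose $B$ containing a Borel subgroup $B_H$ of $H$, and a maximal torus $T\subset B$ containing a maximal torus $T_H$ of $B_H$. Let $\alpha_1,\dots,\alpha_k$ be the simple roots. If all $\g_{\alpha_i}$ lie in $\h$, then the orbit of $x$ under the opposite Borel subgroup is open, and $r(\Omega)\le\rk G-\rk H\le d$.

Otherwise, let $\g_{\alpha_i}\not\subset\h$. Denote by $B_j$ the image of $B$ in the $j$-th factor $PGL_2$ of the adjoint group. If $B_H\to B_i$ is not surjective, put $I=\{i\}$. If it is surjective, the unipotent radical of $B_H$ has in its Lie algebra a $T_H$-eigenvector with a non-zero component in $\g_{\alpha_i}$. This vector also has a non-zero component in some $\g_{\alpha_j}$ with $j\ne i$, so $\alpha_i=\alpha_j$ on $T_H$. We then put $I=\{i,j\}$. In both cases $B_H$ does not surject onto $B_I=\prod_{l\in I}B_l$.

Let $P$ be the preimage of $B_I$ in $G$. Since $H\cap P$ is parabolic in $H$, the orbit $P\cdot x$ is closed in $\Omega$, and $H\cap P$ has the same image as $B_H$ in the solvable group $B_I$. So $P\cdot x$ maps onto an affine variety of positive dimension.

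Let $G'$ be the product of the simple factors not indexed by $I$. Given $B''\in\B$, there is a Borel subgroup $B'\subset P$ with $B'\cap G'=B''\cap G'$. Any torus meets $G'$ in codimension at most $2$, so $\rk(H\cap B')\le\rk(H\cap B'')+2$. By (\ref{rk}) and (\ref{rkP}), $r(P\cdot x)\ge r(\Omega)-2$. Lemma~\ref{pole} gives a boundary orbit of rank at least $r(\Omega)-3$, and we conclude by induction.
\end{proof}

\section{Unipotent subgroups of the stabilizer}\label{unipotent}

From now on, $\Omega$ has depth at most $d$.

\subsection{Statements}

We add to $G$ one central factor $\C^*$, acting trivially on $X$, for each simple factor of type $A$. This affects none of our statements. Then $\g$ is the sum of a central subalgebra and of \emph{factors}, each of which is either exceptional or \emph{classical}, \emph{i.e.} $\mathfrak{gl}(V)$, $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$.

Fix maximal tori $T_H\subset H$ and $T\subset G$ with $T_H\subset T$, and let $\Phi$ be the root system of $G$. The roots of a classical factor are written in the usual coordinates $\varepsilon_a$. An \emph{atom} is either one of these coordinates or an exceptional factor. The \emph{support} of a root is the set of atoms occurring in it, so it has at most two elements. For a set $N$ of atoms, let $[N]$ be the $\Q$-span of the coordinates in $N$ and of the roots of the exceptional factors in $N$. Let $T_N$ be the subtorus of $T$ annihilated by $[N]$.

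A root $\beta$ is \emph{missing} if neither $\g_\beta$ nor $\g_{-\beta}$ is contained in $\h$. It is \emph{axial} if it is proportional to one coordinate.

\begin{proposition}\label{core}
There is a set $N$ of at most $14\,d$ atoms such that

{\rm(i)} each $T_H$-weight space of $\g$ lies in one $T_N$-weight space; in particular, $\h$ is $T_N$-stable;

{\rm(ii)} a missing root whose support avoids $N$ is axial, and its factor contains an atom of $N$.
\end{proposition}

\subsection{Proof of Proposition~\ref{core}}

Let $E$ be the $\Q$-span of the characters of $T$ which are trivial on $T_H$. By Proposition~\ref{corank}, $\dim E\le d$. The differences $\alpha-\beta$ which lie in $E$, for $\alpha,\beta\in\Phi\cup\{0\}$, span a space having a basis of at most $d$ such differences. Let $N_0$ be the union of the supports of the roots involved in this basis. Then $|N_0|\le4d$, and (i) holds for every $N\supset N_0$.

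Choose a maximal set of non-axial missing roots whose supports are pairwise disjoint and avoid $N_0$. Then add one missing root in each factor which has one and which contains neither an atom of $N_0$ nor a root already chosen. Call the resulting set $\M$, and let $N$ be the union of $N_0$ and the supports of the members of $\M$. Then (i) and (ii) hold, and it remains to show that $|\M|\le5d$.

Say that a pair $(N',\M')$, with $N'\supset N_0$ and $\M'\subset\M$, is \emph{separated} if the supports of the members of $\M'$ avoid $N'$, and if the factor of an axial member contains no atom of $N'$. The pair $(N_0,\M)$ is separated. For a separated pair put $F=[N']+\Q\M'$. A root lying in $F$ belongs to $[N']$ or to $\pm\M'$. Indeed, an axial or exceptional member is alone in its factor, and every other member involves two coordinates.

Suppose that some root $\gamma$ lies in $E+F$ but not in $F$. Remove from $\M'$ the members whose support meets that of $\gamma$, and the axial member of the factor of $\gamma$ if there is one. At most two roots are removed. Add their supports and that of $\gamma$ to $N'$. The new pair is separated, and the new space $F$ contains the old one and $\gamma$. Hence $\dim(E+F)/F$ has dropped. After at most $d$ such steps we reach a separated pair with
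$$|\M'|\ge|\M|-2d\qquad\mbox{and}\qquad\Phi\cap(E+F)=(\Phi\cap[N'])\cup\pm\M'.$$

The torus annihilated by $E+F$ lies in $T_H$, and its centralizer $L$ has the root system just displayed. Each $\beta\in\M'$ is orthogonal to all roots of $L$ other than $\pm\beta$. So the subgroups $SL_2(\beta)$, $\beta\in\M'$, generate a normal subgroup $L'$ of $L$. By Lemma~\ref{sub}, $L'\cdot x$ has depth at most $d$.

The roots $\pm\beta$ are distinct non-zero weights of $T_{N_0}$, they are missing, and $\h\cap\mathfrak l'$ is $T_{N_0}$-stable. Hence $\h\cap\mathfrak l'\subset\mathfrak t$, and $L'\cdot x$ has rank $|\M'|$ by (\ref{rk}). Proposition~\ref{A1} gives $|\M'|\le3d$. Therefore $|\M|\le5d$. \qed

\subsection{First consequences}\label{leaves}

Fix $N$ as in Proposition~\ref{core}, and call a factor \emph{touched} if it contains an atom of $N$. An untouched factor has no missing root. So the roots $\beta$ of this factor with $\g_\beta\subset\h$ form a parabolic subset, and by (i), $\h$ projects into the corresponding parabolic subalgebra.

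Consider a touched classical factor, with natural module $V$, containing $a\ge1$ atoms of $N$. In the symplectic case, at most one coordinate $\varepsilon_p\notin N$ is such that $2\varepsilon_p$ is missing. For if $\varepsilon_p,\varepsilon_q\notin N$, then $\h$ contains a root space for one of $\pm(\varepsilon_p+\varepsilon_q)$ and for one of $\pm(\varepsilon_p-\varepsilon_q)$, hence also their bracket. Let $\Lambda$ be the set of coordinates of the factor outside $N$, this possible exception being removed. Put $\Lambda^\pm=\Lambda$ for $\mathfrak{gl}(V)$, and $\Lambda^\pm=\Lambda\cup-\Lambda$ otherwise. We call the elements of $\Lambda^\pm$ \emph{leaves}, and the roots of the form $\zeta-\eta$, with $\zeta,\eta\in\Lambda^\pm$, \emph{leaf roots}. We have
$$V=V_0\oplus\bigoplus_{\eta\in\Lambda^\pm}\C v_\eta,\qquad\dim V_0\le2a+2,$$
where $v_\eta$ has weight $\eta$ and $V_0$ is the sum of the other weight spaces.

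The leaf roots form a root system of type $A$, $D$ or $C$, and none of them is missing. Those whose root space lies in $\h$ therefore form a parabolic subset. So there is a linear form $\tau$, the \emph{height}, such that for every leaf root $\zeta-\eta$
\begin{equation}\label{height}
\g_{\zeta-\eta}\subset\h\quad\Longleftrightarrow\quad\tau(\zeta)\ge\tau(\eta).
\end{equation}
We normalize $\tau$ as follows. For $\mathfrak{gl}(V)$ we take $\tau>0$ on $\Lambda$. In the other cases we change the signs of some coordinates so that $\tau\ge0$ on $\Lambda$. For $\mathfrak{so}(V)$, if the minimum of $\tau$ on $\Lambda$ is attained only once, we replace it by $0$; this does not affect (\ref{height}). The level sets of $\tau$ in $\Lambda$ are called \emph{blocks}.

\begin{proof}[Proof of Theorem~\ref{unip}]
Take the Levi subgroup generated by $T$, the untouched factors, and the roots $\zeta-\eta$ with $\zeta,\eta$ in the set $\Lambda$ of a touched classical factor. It has no missing root, so $H$ contains one of its maximal unipotent subgroups. A touched classical factor contributes at most $a+2$ to the corank, and a touched exceptional factor at most $8$. The corank is thus at most $8|N|$.
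\end{proof}

In the next proof we pass to the fixed points of a generic stabilizer, a standard device in the study of complexity (\emph{see}~\cite{Pa}).

\begin{proposition}\label{compl}
We have $c(\Omega)\le210\,d\cdot r(\Omega)$.
\end{proposition}

\begin{proof}
The complexity $c(\Omega)$ is the least codimension of an $H$-orbit in $\B$. The group $H$ contains the unipotent group attached to a suitable positive system of the untouched factors and of the leaf roots, and this group has a free orbit in $\B$. So $c(\Omega)$ is at most the number of the remaining positive roots. In a touched factor of semisimple rank $m$, there are at most $4am$ of them in the classical case and at most $15m$ in the exceptional case. Hence
\begin{equation}\label{cl}
c(\Omega)\le15\,|N|\,\ell\le210\,d\,\ell,
\end{equation}
where $\ell$ is the semisimple rank of $G$.

By (\ref{rk}), $\B$ is the union of the sets $H\cdot\B^S$, where $S$ runs over the subtori of $T_H$ of dimension $\rk G-r(\Omega)$. The set $\B^S$ depends only on the centralizer $L$ of $S$, and there are finitely many such centralizers. So for some $S$, and some component $\mathcal F$ of $\B^S$, the set $H\cdot\mathcal F$ is dense. Restriction then embeds $\C(\B)^H$ into $\C(\mathcal F)^{H\cap L}$. As $\mathcal F$ is the flag variety of $L$, we get $c(\Omega)\le c(L\cdot x)$. Now $L\cdot x$ has depth at most $d$, and $L$ has semisimple rank at most $r(\Omega)$. We apply (\ref{cl}) to $L\cdot x$.
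\end{proof}

\section{Computing the rank}\label{rank}

\subsection{Two chains of submodules}

Fix a touched classical factor. For $\mathfrak{gl}(V)$, put $V^\vee=V^*$ and $u\circ w=u\otimes w$. Otherwise $V$ has a form with $\langle u,w\rangle=\sigma\langle w,u\rangle$, $\sigma=\pm1$. We then put $V^\vee=V$ and let $u\circ w$ be the operator $v\mapsto\langle w,v\rangle u-\sigma\langle u,v\rangle w$. In all cases, $u\circ w$ lies in the factor, and for $y$ in the factor
$$[y,u\circ w]=yu\circ w+u\circ yw,\qquad\operatorname{tr}\bigl(y\,(u\circ w)\bigr)=\mathrm{const}\cdot\langle w,yu\rangle,$$
with a non-zero constant. Let $v_\eta^\vee\in V^\vee$ be the coordinate form dual to $v_\eta$.

The elements $v_\eta\circ v_\eta^\vee$, for the leaves of all factors, span the Lie algebra of a subtorus of $T_N$. Hence $\h$ is spanned by weight vectors for this subtorus. Those of weight zero preserve $V_0$ and each line $\C v_\eta$. Those of non-zero weight lie in a single factor, and are of the form $v_\zeta\circ v_\eta^\vee$ (up to a scalar), $u\circ v_\eta^\vee$ or $v_\eta\circ w$, with $u\in V_0$ and $w\in V_0^\vee$. For a leaf $\eta$, put
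$$I_\eta=\{u\in V_0: u\circ v_\eta^\vee\in\h\},\qquad
K_\eta=\{w\in V_0^\vee: v_\eta\circ w\in\h\}^\perp\subset V_0,$$
$$A_\eta=I_\eta\oplus\bigoplus_{\tau(\zeta)\ge\tau(\eta)}\C v_\zeta,\qquad
C_\eta=K_\eta\oplus\bigoplus_{\tau(\zeta)>\tau(\eta)}\C v_\zeta .$$
In the orthogonal and symplectic cases, $C_\eta^\perp=A_{-\eta}$.

\begin{lemma}\label{chains}
Let $\zeta$ and $\eta$ be leaves, not both of height zero.

{\rm(i)} If $\tau(\zeta)\ge\tau(\eta)$, then $I_\zeta\subset I_\eta$ and $K_\zeta\subset K_\eta$.

{\rm(ii)} If $\tau(\zeta)>\tau(\eta)$, then $I_\zeta\subset K_\eta$.

{\rm(iii)} If $\tau(\eta)\ne0$, then $A_\eta$ and $C_\eta$ are $\h$-submodules of $V$.
\end{lemma}

\begin{proof}
Suppose first that $\zeta-\eta$ is a root. For (i), the bracket with $v_\zeta\circ v_\eta^\vee\in\h$ sends $u\circ v_\zeta^\vee$ to a non-zero multiple of $u\circ v_\eta^\vee$, and $v_\eta\circ w$ to a non-zero multiple of $v_\zeta\circ w$. For (ii), use
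$$[v_\eta\circ w,\,u\circ v_\zeta^\vee]=\langle w,u\rangle\,v_\eta\circ v_\zeta^\vee$$
and the fact that $v_\eta\circ v_\zeta^\vee\notin\h$.

The only other non-trivial case is $\eta=-\zeta$ in $\mathfrak{so}(V)$, with $\tau(\zeta)>0$. By our normalization there is $\xi\in\Lambda\setminus\{\zeta\}$ with $0\le\tau(\xi)\le\tau(\zeta)$. We apply the first case to the pairs $(\zeta,\xi)$ and $(\xi,\eta)$.

For (iii), the weight zero part of $\h$ preserves $I_\eta$ and $K_\eta$. The leaf root vectors in $\h$ kill $V_0$ and do not decrease heights. The other weight vectors in $\h$ send $v_\zeta$ into $I_\zeta$, or send $V_0$ into $\C v_\zeta$ and kill $K_\zeta$. So (iii) follows from (i) and (ii).
\end{proof}

In particular, in the orthogonal and symplectic cases, $A_\eta$ is isotropic when $\tau(\eta)>0$.

\begin{lemma}\label{rankone}
Let $\tau(\eta)>0$, $u\in A_\eta$ and $w\in C_\eta^\perp\subset V^\vee$. Then
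$$u\circ w-\langle w,u\rangle\,v_\eta\circ v_\eta^\vee\in\h .$$
\end{lemma}

\begin{proof}
Write $v=v_\eta$ and $v^\vee=v_\eta^\vee$. By bilinearity we may assume that each of $u$, $w$ is a leaf vector or lies in $V_0$, $V_0^\vee$. If $u=v$ or $w=v^\vee$, the assertion follows from the definitions and (\ref{height}). In the orthogonal and symplectic cases $w$ can also be $v$. Then $u\circ v\in\h$, because $A_\eta\subset C_\eta^\perp$. In all remaining cases, the element in question is the bracket $[u\circ v^\vee,v\circ w]$ of two elements of $\h$.
\end{proof}

For a block $b$ of positive height and $\eta\in b$, put
$$\delta_b=\dim K_\eta-\dim I_\eta .$$
By Lemma~\ref{chains}, this does not depend on $\eta$. We call the block \emph{active} if $\delta_b>0$. Put
$$\kappa=\sum_{b\ \mathrm{active}}\min(|b|,\delta_b),$$
the sum running over all touched classical factors. We write $\kappa_V$ for the contribution of one factor.

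\begin{example}
Let $G=GL_{n+1}$ act on $\mathbb P^n\times\B$. The stabilizer of a point of the open orbit is the product of $GL_1$ and a Borel subgroup of $GL_n$. We may take for $N$ a single coordinate. There are $n$ blocks, each with $I_\eta=0$ and $K_\eta=V_0$, so $\kappa=n$. The rank is $n$ as well, although $H$ contains a maximal unipotent subgroup of a Levi subgroup of corank one.
\end{example}

\subsection{An upper bound}

\begin{proposition}\label{upper}
We have $r(\Omega)\le\kappa+113\,d$.
\end{proposition}

\begin{proof}
Identify $\g$ with $\g^*$ by an invariant form for which the factors are orthogonal and which is the trace form on the classical ones. The image of $\h^\perp$ in $\g/\!/G$ has dimension at least $r(\Omega)$. This is the easy half of a theorem of \textsc{Knop}~\cite{K1}. Indeed, at a general point $z$, the logarithmic differential of a $B$-eigenfunction is a linear form on $\g$ which vanishes on $\g_z$ and restricts on $\mathfrak b$ to the weight, up to sign. Taking linear combinations, we see that the image contains that of a subspace of $\mathfrak t$ of dimension $r(\Omega)$.

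Let $y\in\h^\perp$. Its component $y_0$ in $\mathfrak t$ lies in $\mathfrak t_H^\perp$, a space of dimension at most $d$. We count the further parameters on which the image of $y$ in $\g/\!/G$ depends. The centre needs none. An untouched factor needs none either, as the component of $y$ there lies in a Borel subalgebra normalized by $T$. A touched exceptional factor needs at most $8$.

Consider a touched classical factor, and write $y$ again for the component in it. For $\tau(\eta)>0$, Lemma~\ref{rankone} gives
$$\bigl(y-\eta(y_0)\bigr)A_\eta\subset C_\eta .$$
Let $b_1,b_2,\dots$ be the blocks of positive height, by decreasing height, and let $\eta_j\in b_j$. We construct $y$-stable subspaces $0=R_0\subset R_1\subset\cdots$ with $R_j\subset A_{\eta_j}$. By Lemma~\ref{chains}, $R_{j-1}\subset A_{\eta_j}\cap C_{\eta_j}$. So $y-\eta_j(y_0)$ induces a map $A_{\eta_j}/R_{j-1}\to C_{\eta_j}/R_{j-1}$, whose kernel has dimension at least $|b_j|-\delta_{b_j}$. We take for $R_j/R_{j-1}$ a subspace of this kernel, of dimension $|b_j|-\min(|b_j|,\delta_{b_j})$ if $b_j$ is active and of dimension $|b_j|$ otherwise. Let $R$ be the last $R_j$. The eigenvalues of $y$ on $R$ are among the $\eta_j(y_0)$, and $\dim R=\sum|b_j|-\kappa_V$.

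For $\mathfrak{gl}(V)$, there remain $\dim V_0+\kappa_V$ eigenvalues.

In the other cases $R$ is isotropic. Let $m$ be the number of elements of $\Lambda$ of height zero, so that $\dim R^\perp/R=\dim V_0+2\kappa_V+2m$. Suppose that $m\ge2$. Let $V_{\ge0}$ and $V_{>0}$ be the spans of the leaf vectors of non-negative and of positive height. The algebra $\h$ contains $v_\zeta\circ v_\eta^\vee$ whenever $\tau(\zeta)\ge0\ge\tau(\eta)$. (For $\zeta=\eta$, this element lies in the subalgebra generated by the leaf root vectors of height zero.) Hence $yV_{\ge0}\subset V_{>0}\oplus V_0$. The induced map
$$(V_{\ge0}+R)/R\longrightarrow(V_{>0}\oplus V_0)/R$$
has a kernel of dimension at least $2m-\dim V_0$, and this kernel lies in $R^\perp/R$. So, whatever $m$ is, $y$ has at most $\dim V_0+\kappa_V+1$ pairs of opposite non-zero eigenvalues on $R^\perp/R$.

Thus a touched classical factor needs at most $\kappa_V+\dim V_0+1\le\kappa_V+5a$ parameters. The image of $\h^\perp$ is therefore contained in the image of finitely many subspaces of $\mathfrak t$ of dimension at most $d+\kappa+8|N|$.
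\end{proof}

\subsection{A lower bound}

We state the lower bound in a form which also applies to Levi quotients.

\begin{lemma}\label{lower}
Let $M$ be a connected reductive group, $K$ a closed subgroup, and $S\subset M$ a torus normalizing $\mathfrak k$. For a non-zero character $\gamma$ of $S$, put
$$\delta(\gamma)=\dim\mathfrak m_\gamma-\dim\mathfrak k_\gamma-\dim\mathfrak k_{-\gamma}.$$
Let $\Theta$ be part of a basis of the rational character space of $S$, and let $\Theta$ be partitioned into \emph{packets}. Suppose that, for non-zero $\gamma\in\Q\Theta$,

$\bullet$ $\delta(\gamma)\ge|p|$ if $\pm\gamma$ belongs to a packet $p$;

$\bullet$ $\delta(\gamma)\ge-1$ if $\gamma$ is the difference of two elements of one packet;

$\bullet$ $\delta(\gamma)\ge0$ in all other cases.

\noindent Then $r(M/K)\ge|\Theta|$.
\end{lemma}

\begin{proof}
Replacing $K$ by $K^\circ S$ does not increase the rank, so we assume $S\subset K$. By Lemma~\ref{sub}(i), we may replace $M$ by the centralizer of the subtorus annihilated by $\Theta$. Then all weights of $S$ in $\mathfrak m$ lie in $\Q\Theta$. We may also assume $K$ connected. Let $S'\subset S$ be the subtorus, of dimension $|\Theta|$, annihilated by the rest of the basis.

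Suppose that $r(M/K)<|\Theta|$. By (\ref{rk}), every Borel subgroup of $M$ contains a torus of $K$ of dimension greater than $\rk M-|\Theta|$. Some $K$-conjugate of this torus meets $S'$ in positive dimension. So the flag variety $\B_M$ is covered by the sets $K\cdot\B_M^\nu$, where $\nu$ is a non-trivial one-parameter subgroup of $S'$. There are finitely many such sets, so one of them is dense. For this $\nu$,
$$\dim\B_M-\dim\B_M^\nu\le\dim K-\dim Z_K(\nu),\qquad\mbox{\emph{i.e.}}\qquad\sum_{\langle\gamma,\nu\rangle>0}\delta(\gamma)\le0 .$$
If $\nu$ is non-zero on $m_p$ elements of the packet $p$, then it separates at most $m_p(|p|-1)$ unordered pairs of $p$. So the sum is at least $\sum_p\bigl(m_p|p|-m_p(|p|-1)\bigr)>0$, a contradiction.
\end{proof}

From now on, a leaf $\eta$ is called \emph{active} if $\eta$ or $-\eta$ lies in an active block. Let $S$ be the torus whose Lie algebra is spanned by the $v_\eta\circ v_\eta^\vee$ for the active leaves of all factors. In a given factor, let $V_0'$ be the sum of $V_0$ and the lines of the inactive leaves. For an active leaf $\eta$, put $I'_\eta=A_\eta\cap V_0'$ and $K'_\eta=C_\eta\cap V_0'$. The $S$-weight spaces of $\h$ of weights $-\eta$ and $\eta$ are
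\begin{equation}\label{weights}
\h_{-\eta}=I'_\eta\circ v_\eta^\vee,\qquad\h_\eta=v_\eta\circ(K'_\eta)^\perp,
\end{equation}
the annihilator being taken in $(V_0')^\vee$. Hence $\delta(\eta)=\dim K'_\eta-\dim I'_\eta=\delta_b$ for $\eta$ in an active block $b$. Take as packets $\min(|b|,\delta_b)$ elements of each active block. By (\ref{height}), Lemma~\ref{lower} applies to $(G,H)$, and gives
\begin{equation}\label{kappa}
\kappa\le r(\Omega).
\end{equation}

\section{Boundary orbits of large rank}\label{boundary}

\begin{proposition}\label{step}
If $\kappa>0$, then $\overline\Omega\setminus\Omega$ contains an orbit of rank at least $\kappa-1$.
\end{proposition}

\begin{proof}
We construct a parabolic subgroup $P$ such that $r(P\cdot x)\ge\kappa$ and the closure $Y$ of $P\cdot x$ in $\Omega$ carries a non-constant regular function. Lemma~\ref{pole} then applies.

\medskip\noindent\emph{A submodule.}
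Fix a factor having an active block, and an active leaf $\eta_0$ of maximal height in it. Then $C_{\eta_0}\subset V_0'$. Since $\dim K_{\eta_0}>\dim I_{\eta_0}$, we have $C_{\eta_0}\not\subset A_{\eta_0}$. Choose a submodule $A\subset C_{\eta_0}$ which is minimal among those not contained in $A_{\eta_0}$, and put $J=A\cap A_{\eta_0}$. Every proper submodule of $A$ lies in $J$. For every active leaf $\eta$, Lemma~\ref{chains} gives
\begin{equation}\label{JA}
J\subset A_\eta\qquad\mbox{and}\qquad A\subset C_\eta .
\end{equation}
So $A\cap A_\eta$ is $J$ or $A$. We call $\eta$ \emph{free} in the first case. The leaf $\eta_0$ is free. Let $A'$ be the largest of the modules $A_\eta$ with $\eta$ free. It contains $v_\eta$ for all free $\eta$, and $A\cap A'=J$.

In the orthogonal and symplectic cases, $J\subset A_{\eta_0}\subset C_{\eta_0}^\perp\subset A^\perp$. So the submodule $A\cap A^\perp$ is $A$ or $J$. We distinguish two cases:

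\smallskip
(a) the factor is $\mathfrak{gl}(V)$, or $A$ is isotropic;

(b) $A\cap A^\perp=J$.

\medskip\noindent\emph{The parabolic subgroup.}
In case (a), we shall choose a non-empty set $\Gamma$ of free leaves, containing no two opposite ones, and put
$$W=A\oplus\bigoplus_{\eta\in\Gamma}\C v_\eta .$$
In case (b), we put $W=J$. In the presence of a form, $W$ is isotropic. Let $P$ be the stabilizer in $G$ of $J\subset W$. It contains $S$ and all the other factors. Put $M=P/P^u$, and let $\bar H$ be the image of $H\cap P$ in $M$.

The group $P$ preserves the filtration $0\subset J\subset W\subset V$ or, in the presence of a form, the filtration $0\subset J\subset W\subset W^\perp\subset J^\perp\subset V$. The induced filtration of $V_0'$ does not depend on $\Gamma$. For each graded piece $k$ and each active leaf $\eta$, put
$$\delta_k(\eta)=\dim\operatorname{gr}_kK'_\eta-\dim\operatorname{gr}_kI'_\eta,\qquad\mbox{so that}\qquad\sum_k\delta_k(\eta)=\delta(\eta).$$
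Suppose that $v_\eta$ gives a non-zero vector of the piece $k$. By (\ref{weights}), $\mathfrak m_{-\eta}$ is identified with $\operatorname{gr}_kV_0'$ and $\mathfrak m_\eta$ with its dual. The subspaces $\bar\h_{-\eta}$ and $\bar\h_\eta$ become $\operatorname{gr}_kI'_\eta$ and the annihilator of $\operatorname{gr}_kK'_\eta$. So $\delta_k(\eta)$ is the number $\delta(\eta)$ of Lemma~\ref{lower} for the pair $(M,\bar H)$.

By (\ref{JA}), $\delta_k(\eta)=0$ for the piece $J$. In case (a), for the piece $W/J$, it equals $\dim A/J$ if $\eta$ is free and $0$ otherwise. In the presence of a form we have $\delta_{k^*}(\eta)=\delta_k(-\eta)$, where $k^*$ is the piece dual to $k$.

In each active block $b$ of our factor, we can therefore choose $\min(|b|,\delta_b)$ leaves and distribute them among the pieces, so that every piece $k$ which receives some receives at most $\delta_k(\eta)$, for $\eta\in b$. The pieces $J$ and $V/J^\perp$ receive none. In case (b), all go to $J^\perp/J$. In case (a), we arrange that $W/J$ receives $\eta_0$. We then let $\Gamma$ consist of the leaves assigned to $W/J$ and the opposites of those assigned to $J^\perp/W^\perp$. All elements of $\Gamma$ are free, and each chosen leaf vector lies in the piece assigned to it.

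Take as packets the sets of leaves chosen in one block and assigned to one piece. In the other factors, take the packets used for (\ref{kappa}). The first two conditions of Lemma~\ref{lower} hold for $(M,\bar H)$. So does the third. Indeed, $\h$ contains both root spaces $\g_{\pm\gamma}$ of a leaf root $\gamma$ between chosen leaves only if $\gamma$ is the difference of two elements of one block, and if these lie in different packets then $\mathfrak m_{\pm\gamma}=0$. By (\ref{rkP}),
$$r(Y)\ge r(M/\bar H)\ge\kappa .$$

\medskip\noindent\emph{The function.}
The subspaces $J$, $A$ and $A'$ are $H$-stable, so their translates by $g$ depend only on the point $g\cdot x$.

In case (a), we have $A\subset W\subset A+A'$. So the closed conditions
$$gJ=J,\qquad gA\subset W\subset g(A+A')$$
hold on $P\cdot x$, hence at every point $g\cdot x$ of $Y$. Since $gA\cap gA'=J$, they imply
$$W/J=(gA/J)\oplus\bigl((W\cap gA')/J\bigr).$$
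Both summands are non-zero and of constant dimension. The projection onto the first along the second defines a $P$-equivariant morphism $Y\to\operatorname{End}(W/J)$. It is not constant, because $P$ acts irreducibly on $W/J$.

In case (b), we have $H\subset P$ and $Y=P\cdot x$. For $g\in P$, the space $gA/J$ is a non-degenerate subspace of $J^\perp/J$, neither zero nor the whole space. The orthogonal projection onto it defines a $P$-equivariant morphism $Y\to\operatorname{End}(J^\perp/J)$. The space $J^\perp/J$ contains $A/J$ and the images of $v_{\pm\eta_0}$, so it has dimension at least $3$ and $P$ acts irreducibly on it. Again the morphism is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality for the complexity is Proposition~\ref{compl}. For the rank we argue by induction on $d$. If $\kappa=0$, which is the case when $d=0$, Proposition~\ref{upper} suffices. Otherwise, Proposition~\ref{step} gives an orbit of depth at most $d-1$ and of rank at least $\kappa-1$. Hence
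$$r(\Omega)\le\kappa+113\,d\le114(d-1)^2+1+113\,d\le114\,d^2 .$$

Suppose that $H$ is reductive. By Proposition~\ref{core}(i), the root space of a leaf root is a whole $T_H$-weight space of $\g$. The weights of $T_H$ in $\h$ are symmetric, so all leaf roots have height zero. An orthogonal or symplectic factor then has no block of positive height. A factor $\mathfrak{gl}(V)$ has at most one block, and $\kappa_V\le\dim V_0=a$. So $\kappa\le14\,d$ and $r(\Omega)\le127\,d$.
\end{proof}

\section{Parabolic induction}

We finally prove Theorem~\ref{cusp}. Choose $P$ minimal among the parabolic subgroups with $P^u\subset H\subset P$. By Lemma~\ref{sub}(iii), the orbit of $x$ under a Levi subgroup of $P$ has depth at most $d$. We may therefore assume that $\Omega$ is \emph{cuspidal}, in the sense that $P=G$ is the only such subgroup. (This is stronger than the notion of~\cite{CF}, where the whole radical of $P$ is required to act trivially.) By Theorem~\ref{main}, it is enough to prove the following.

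\begin{proposition}
If $\Omega$ is cuspidal, then $H$ contains the derived subgroup of a Levi subgroup of corank at most $r(\Omega)+112\,d$.
\end{proposition}

\begin{proof}
By section~\ref{leaves}, cuspidality implies that $\h$ contains the derived algebra of every untouched factor. In a touched classical factor, a block of positive height is of at least one of three kinds.

First, it may be active. There are at most $\kappa_V$ such blocks.

Secondly, we may have $I_\eta\not\subset K_\eta$. By Lemma~\ref{chains}, $K_\zeta\supset K_\eta+I_\eta$ for every $\zeta$ of smaller height. So there are at most $\dim V_0$ such blocks.

Thirdly, we may have $I_\eta=K_\eta$. Then $C_\eta\subset A_\eta$, and Lemma~\ref{rankone} shows that $u\circ w\in\h$ for all $u\in A_\eta$ and $w\in A_\eta^\perp$. These elements span the nilradical of the parabolic subalgebra stabilizing $A_\eta$, and $A_\eta$ is $H$-stable. By cuspidality $A_\eta=V$. This happens for at most one block, and only in $\mathfrak{gl}(V)$, where there is no block of height zero.

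So the factor has at most $\kappa_V+\dim V_0+1$ blocks in all. Let $L$ be the Levi subgroup generated by $T$, the untouched factors, and the roots $\zeta-\eta$ with $\zeta$ and $\eta$ in one block. By (\ref{height}), $H$ contains the derived subgroup of $L$. A touched classical factor contributes at most $(a+1)+\kappa_V+\dim V_0+1\le\kappa_V+7a$ to the corank of $L$, and a touched exceptional factor at most $8$. The corank is thus at most $\kappa+8|N|$, and we conclude by (\ref{kappa}).
\end{proof}

\end{document}
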